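\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb C}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\numberwithin{equation}{section}

\title[The complex Hopf lemma fails for smooth CR mappings]{The complex Hopf lemma and unique continuation fail for smooth CR mappings in $\C^n$, $n\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} For every $n\ge3$ we construct a smooth CR mapping between hypersurfaces of $\C^n$ whose source is of finite type, which is a diffeomorphism on a dense open set, and which vanishes to infinite order at a point. For $n\ge4$ the target can be a hyperquadric. Thus the convexity hypothesis in the complex Hopf lemma of M. S. Baouendi and L. P. Rothschild cannot be dropped, and the unique continuation problem for CR mappings with nontrivial Jacobian has a negative answer. We also show that the Hopf lemma does hold at every minimal point with compact fibre.

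\section{Introduction}

A smooth real hypersurface $M\subset\C^n$, $n\ge2$, is {\it minimal} at $p$ if it contains no germ of a complex hypersurface through $p$. This is the case if $M$ is of finite type at $p$ in the sense of Kohn and Bloom--Graham, for instance if its Levi form at $p$ is not zero. Throughout, smooth means $C^\infty$.

The differential of a smooth CR mapping $H:M\to\C^n$ extends to a complex linear map of $\C^n$. Its determinant is denoted by $\Jac H$. We call $H$ {\it flat} at $p$ if $H-H(p)$ vanishes to infinite order at $p$. The conclusion of the classical Hopf lemma has the following counterpart for CR mappings.

\medskip
\noindent{\bf Definition.} {\it A smooth CR mapping $H:M\to M'$ between hypersurfaces is transversal at $p$ if $dH(T_pM)$ is not contained in the complex tangent space of $M'$ at $H(p)$.}
\medskip

Let $M,M'\subset\C^n$, let $M$ be minimal at $p$, and suppose that the germ of $\Jac H$ at $p$ is not zero. The {\it Hopf lemma problem} asks whether $H$ must be transversal at $p$. The {\it unique continuation problem} asks for less, namely whether $H$ must be non-flat at $p$. Our main theorem answers both questions for $n\ge3$.

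\medskip
\noindent{\bf Theorem 1.} {\it For every $n\ge3$ there are germs at $0$ of smooth hypersurfaces $M,M'\subset\C^n$ and of a smooth CR mapping $H:M\to M'$ such that
\begin{enumerate}
\item[(i)] the Levi form of $M$ at $0$ is not zero;
\item[(ii)] $H$ maps a dense open subset of $M$ diffeomorphically onto an open subset of $M'$, and $\Jac H\ne0$ there;
\item[(iii)] $H$ is flat at $0$, and hence not transversal at $0$.
\end{enumerate}
If $n\ge4$, one can take for $M'$ a Levi nondegenerate hyperquadric, or a Levi nondegenerate real algebraic hypersurface containing no complex curve through $0$.}
\medskip

In these examples $H$ extends holomorphically to one side of $M$, and $H^{-1}(0)$ is a complex submanifold of positive dimension. The next theorem shows that a noncompact fibre is unavoidable.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\Omega\subset\C^n$, $n\ge2$, be a domain which is smoothly bounded along an open part $M$ of $\partial\Omega$, and let $M'\subset\C^n$ be a smooth hypersurface. Let $H$ be holomorphic in $\Omega$ and smooth on $\Omega\cup M$, with $H(M)\subset M'$ and $\Jac H\not\equiv0$. If $M$ is minimal at $p$ and the fibre $\{x\in\Omega\cup M: H(x)=H(p)\}$ is compact, then $H$ is transversal at $p$.}
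\medskip

The condition on the fibre is automatic if $\Omega$ is bounded and $M=\partial\Omega$.

In one variable, a holomorphic function on a half-disc which is smooth up to the diameter and maps it into a smooth curve cannot be flat at a point of the diameter, unless it is constant. This is due to Alinhac, Baouendi and Rothschild ([ABR90]) and to Bell and Lempert ([BL90]), who applied it to CR mappings. For pseudoconvex targets, transversality comes from the classical Hopf lemma (Forn\ae ss [Fo78]).

Baouendi and Rothschild ([BR93]) solved the Hopf lemma problem affirmatively when $M'$ is minimally convex at $H(p)$. Baouendi, Huang and Rothschild ([BHR95]) did so for arbitrary $M'$ when $M$ is essentially finite and the fibre in $M$ is compact; see also [Pa95], [HP96]. Theorem 2 is a result of the same kind in which no type condition is needed. If $H$ is holomorphic near $p$, it suffices that $M$ be of finite type ([ES12], after [BR90], [ER06]). For proper mappings, Edigarian ([Ed26]) recently obtained a comparison of boundary distances without pseudoconvexity.

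As far as we know, it has remained open whether any such additional hypothesis is needed. The flat mappings that we know of take their values in a complex subvariety of $M'$ (see e.g. [Pa95]), so their Jacobian vanishes identically. For the different question of holomorphic mappings into a space of higher dimension, see [BER07], [HZZ26].

To prove Theorem 1 we start from a degenerate flat mapping of a cylinder and add a much flatter last component. The resulting error is absorbed by a flat deformation of the source. The proof of Theorem 2 follows the scheme of [Pa95], [HP96], [BHR95], where symmetric functions of the inverse are extended across $M'$. We combine it with an explicit family of analytic discs and with a rescaling argument at points of infinite type.

\section{Flat deformations of a cylinder}

On the sector $S=\{s\in\C\setminus\{0\}:|\arg s|<5\pi/8\}$ we consider, with principal branches,
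$$
h(s)=\exp(-s^{-1/2}),\qquad b(s)=\exp(-|s|^{-2/3}),\qquad g(s)=\exp(-s^{-3/4}).
$$
Since $\frac34\cdot\frac{5\pi}8<\frac\pi2$, there is $c>0$ such that on $S$
\begin{equation}\label{size}
e^{-|s|^{-1/2}}\le|h(s)|\le e^{-c|s|^{-1/2}},\qquad |g(s)|\le e^{-c|s|^{-3/4}}.
\end{equation}
Each differentiation of these functions or of their reciprocals costs at most a power of $|s|$. Hence all derivatives of
\begin{equation}\label{list}
h,\quad |h|^2,\quad g,\quad g/|h|^2,\quad g/b
\end{equation}
are $O(|s|^k)$ for every $k$, as $s\to0$ in $S$.

Fix a smooth real function $\chi$ on $\C\setminus\{0\}$, depending only on $\arg s$, which is supported in $S$ and equals $1$ on $S_1=\{s\ne0:|\arg s|<9\pi/16\}$. The product of $\chi$ with any function in \eqref{list}, extended by zero, is smooth on $\C$ and flat at $0$.

\medskip
\noindent{\bf Lemma 1.} {\it Let $(z,s,\xi)\in\C^m\times\C\times\C^l$ with $m\ge1$, $l\ge0$. Let $r$ be a smooth real function near $0$ which vanishes to infinite order on $\{s=0\}$. Put
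$$
\rho_0=\re s-|z|^2,\qquad M=\{\rho_0+r=0\},\qquad E=\{z=0,\ s=0\}.
$$
Near $0$, the set $M$ is a smooth hypersurface, its Levi form at $0$ has rank $m$, and $E$ is nowhere dense in $M$. Moreover $s\in S_1$ on $\{\rho_0+r\ge0\}\setminus E$. The functions $h(s)$ and $g(s)$, extended by zero to $E$, are smooth CR functions on $M$ and are flat along $E$.}
\medskip

\noindent{\it Proof.} The function $r$ does not affect the $2$-jet of $\rho_0$ at $0$, and $E$ is a submanifold of $M$ of positive codimension. This gives the first assertions.

Where $\rho_0+r\ge0$ we have $\re s\ge|z|^2-C|s|^2$. If $s=0$ this forces $z=0$, and if $s\neq0$ is small it forces $s\in S_1$. So on $M$ the functions $h,g$ are the restrictions of the smooth functions $\chi h,\chi g$, which are holomorphic near $M\setminus E$. The tangential Cauchy--Riemann equations hold on $E$ by continuity. \hfill$\square$

\section{Proof of Theorem 1}

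In each case $M$ is given by Lemma 1, so (i) holds. On $M\setminus E$ the mapping $H$ is the restriction of an injective holomorphic mapping of an open subset of $\C^n$. Hence (ii) holds as soon as $H(M)\subset M'$.

\medskip
\noindent{\bf 1. First case: algebraic targets, $n\ge4$.} In the source we use coordinates $(z,s,u,t)\in\C^{n-3}\times\C^3$. In the target we use $(W,w)\in\C^{n-1}\times\C$, where $W=(W_0,W',W_1)\in\C\times\C^{n-3}\times\C$. The Hermitian form
$$Q(W)=\re(W_1\overline{W_0})-|W'|^2$$
is nondegenerate. For $\kappa\in\{0,1\}$ put
$$
M'_\kappa=\{\im w=Q(W)+\kappa|W|^4\}.
$$
With $\lambda=h(s)e^u$ define
\begin{equation}\label{H1}
H(z,s,u,t)=\big(\lambda,\ \lambda z,\ \lambda s,\ g(s)\,t\big),
\end{equation}
$$
r=\chi(s)\Big(\kappa|\lambda|^2(1+|z|^2+|s|^2)^2-\frac{\im(g(s)t)}{|\lambda|^2}\Big).
$$
By \eqref{list}, Lemma 1 applies to $r$. So $H$ is a smooth CR mapping on $M=\{\rho_0+r=0\}$, flat along $E$. For $s\in S_1$ and $(W,w)=H(z,s,u,t)$ we have the identity
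$$
Q(W)+\kappa|W|^4-\im w=|\lambda|^2(\rho_0+r).
$$
Since also $H(E)=\{0\}$, we get $H(M)\subset M'_\kappa$. The mapping \eqref{H1} is injective for $s\in S$ and $|u|<\pi$, because its value determines successively $(z,s)$, $u$ and $t$.

The hypersurface $M'_0$ is a hyperquadric. It remains to see that $M'_1$ contains no complex curve through $0$. Let $(W(\tau),w(\tau))$ be a germ of a holomorphic map into $M'_1$ vanishing at $\tau=0$. Polarization gives
$$
\frac{w(\tau)-\overline{w(\sigma)}}{2i}=Q(W(\tau),W(\sigma))+\langle W(\tau),W(\sigma)\rangle^2,
$$
and $\sigma=0$ shows that $w\equiv0$. Let $V$ be the linear span of the components of $W(\tau)$, and let $\Phi=W\otimes W$. For each $\sigma$, the function
$$\tau\mapsto\langle\Phi(\tau),\Phi(\sigma)\rangle=-Q(W(\tau),W(\sigma))$$
belongs to $V$. These functions span the same space as the components of $\Phi$, so $V$ is closed under products. The powers of a nonzero germ vanishing at $0$ are linearly independent, while $\dim V<\infty$. Hence $V=0$, and the map is constant.

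\medskip
\noindent{\bf 2. General case: $n\ge3$.} We now use coordinates $(z,s,t)\in\C^{n-2}\times\C^2$. The cone $\{Q=0\}$ is replaced by the image of $\{\rho_0=0\}$ under a flat injective mapping.

${\bf 1^0}$. On $U=\{(z,s):|z|<2,\ s\in S,\ |s|<1/8\}\subset\C^{n-1}$ define
$$
F(z,s)=h(s)\,\big(1,\ s+s^2z_1,\ z_2,\dots,z_{n-2}\big).
$$
We claim that $F$ is injective. Let $F(z,s)=F(\tilde z,\tilde s)$ with $|\tilde s|\le|s|$. Then
$$s^{-1/2}-\tilde s^{-1/2}\in2\pi i\mathbb Z,\qquad s+s^2z_1=\tilde s+\tilde s^2\tilde z_1.$$
The second relation gives $|s-\tilde s|\le4|s|^2$, so $|\tilde s|\ge|s|/2$. If $s\ne\tilde s$, the first relation gives
$$
|s-\tilde s|=|s^{1/2}-\tilde s^{1/2}|\,|s^{1/2}+\tilde s^{1/2}|\ge2\pi|s\tilde s|^{1/2}|s|^{1/2}\cos\frac{5\pi}{16}>2|s|^{3/2}.
$$
This exceeds $4|s|^2$, a contradiction. Thus $s=\tilde s$, and then $z=\tilde z$.

${\bf 2^0}$. We have $\Jac F=\pm\frac12s^{1/2}h^{n-1}$, and every derivative of $F$ is bounded on $U$. By \eqref{size} and Cramer's rule, every derivative of $F^{-1}$ at the point $F(z,s)$ is at most $C\exp(C|s|^{-1/2})$, where $C$ depends only on its order.

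Choose a smooth real function $\eta$ with compact support in $\{|z|<2,\ |s|<1/8\}$ and equal to $1$ near $0$. Put $\beta=\eta\chi b\rho_0$ and
$$
\varphi=\beta\circ F^{-1}\ \text{ on }F(U),\qquad\varphi=0\ \text{ on }\C^{n-1}\setminus F(U).
$$
Let $K$ be the support of $\beta$ in $U$. It is bounded and closed in $\{s\ne0\}$, and $F\to0$ as $s\to0$. So $F(K)\cup\{0\}$ is compact. Since $F(U)$ is open and contains $F(K)$, the function $\varphi$ is smooth outside $0$. For $(z,s)\in K$ and all $\alpha,k$, \eqref{size} gives
$$
|\partial^\alpha\varphi(F(z,s))|\le C_\alpha e^{C_\alpha|s|^{-1/2}-|s|^{-2/3}}\le C_{\alpha,k}|h(s)|^k\le C_{\alpha,k}|F(z,s)|^k.
$$
Therefore $\varphi$ is smooth on all of $\C^{n-1}$.

${\bf 3^0}$. Set
$$
M'=\{\im w=\varphi(W)\},\qquad H=\big(F(z,s),\,g(s)t\big),\qquad r=-\chi(s)\frac{\im(g(s)t)}{b(s)}.
$$
By Lemma 1, $H$ is a smooth CR mapping on $M=\{\rho_0+r=0\}$, flat along $E$. It is injective on $U\times\C$ by $1^0$. On $M\setminus E$ near $0$ we have $\eta=\chi=1$, so
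$$\im(gt)=b\rho_0=\varphi\circ F.$$
Hence $H(M)\subset M'$. \hfill$\square$

\medskip
\noindent{\bf Remarks.} (a) Transversality fails with an algebraic target in $\C^3$ as well. Take
$$H=(z,s,g(s)t),\qquad r=-\chi(s)\frac{\im(g(s)t)}{|z|^2+|s|^2}.$$
Then $H$ maps $M$ into $\{\im w=(|z|^2+|s|^2)\rho_0\}$ and satisfies (i) and (ii). It is not flat, but its last component is, so it is not transversal at $0$.

(b) Put $u=t=0$ in \eqref{H1}, with $\kappa=1$. We obtain a nonconstant flat CR mapping from a smooth strictly pseudoconvex hypersurface of $\C^{n-2}$ into $M'_1$. So in codimension two unique continuation fails even between Levi nondegenerate hypersurfaces of finite D'Angelo type. For a real analytic source this is excluded by [MMZ03].

\section{Analytic discs and one-sided extension}

Let $M'$ be a smooth hypersurface through $0$. In a small box with coordinates $(z,w)\in\C^{n-1}\times\C$ we write $M'=\{\rho'=0\}$, where
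$$
\rho'=\im w-\varphi(z,\re w),\qquad\varphi(0)=0,\quad d\varphi(0)=0,\quad|d\varphi|\le1/4.
$$
Its sides in the box are $G^\pm=\{\pm\rho'>0\}$. With $e=(0,\dots,0,1)$ we have $\rho'(v+iye)=\rho'(v)+y$ for real $y$.

We say that a side $G$ has {\it property} (P) if for every small neighbourhood $N$ of $0$ there are a compact set $K\subset G\cap N$ and a neighbourhood $N_1\subset N$ of $0$ such that
\begin{equation}\label{P}
|u(v)|\le\max_K|u|,\qquad v\in G\cap N_1,\quad u\in\mathcal O(G\cap N).
\end{equation}
In that case every $u\in\mathcal O(G\cap N)$ extends holomorphically across $0$. Indeed, apply \eqref{P} to all derivatives of $u$ and use the Cauchy estimates on $K$. The Taylor series of $u$ at the points of $G\cap N_1$ then converge on polydiscs of a fixed radius.

We use Tr\'epreau's theorem in the following form (see also [BER99, Ch.~8]).

\medskip
\noindent{\bf Theorem ([Tr86]).} {\it A smooth hypersurface $M$ which is minimal at $0$ has a side $G$ with the following property. For every neighbourhood $N$ of $0$ there is a neighbourhood $N_1$ of $0$ such that every continuous CR function on $M\cap N$ extends holomorphically to $G\cap N_1$, continuously up to $M$.}
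\medskip

We take $G\cap N_1$ connected. Then the extension of $u$ takes only values that $u$ takes on $M\cap N$, as one sees by extending $1/(u-c)$.

\medskip
\noindent{\bf Lemma 2.} {\it If $M'$ is minimal at $0$, then one of its sides has property} (P).
\medskip

\noindent{\it Proof.} Suppose that CR functions extend to $G^-$. We prove (P) for $G^+$. Take a box $N'\Subset N$ about $0$, and let $N_1\subset N'$ be given by Tr\'epreau's theorem for $N'$. Fix $y_0>0$ such that $\overline{N'}+i[0,y_0]e\subset N$ and $-i[0,y_0]e\subset N_1$.

Let $u\in\mathcal O(G^+\cap N)$. The function $u(\cdot+iy_0e)$ on $\overline{G^+}\cap N_1$, together with the extension of its boundary values to $G^-\cap N_1$, forms a function $\tilde u\in\mathcal O(N_1)$. On $G^-\cap N_1$ we have $|\tilde u|\le\max_K|u|$, where $K=(M'\cap\overline{N'})+iy_0e$. For $v\in G^+$ close to $0$, analytic continuation along the segment from $v$ to $v-iy_0e$ gives $u(v)=\tilde u(v-iy_0e)$. Since $v-iy_0e\in G^-\cap N_1$, this proves \eqref{P}. \hfill$\square$

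\medskip
The second criterion uses discs with a corner, in the spirit of the sector property of [BT84]. Let
$$\Sigma_\delta=\{0\}\cup\{\tau:0<|\tau|\le\delta,\ |\arg\tau|\le5\pi/12\}.$$

\noindent{\bf Lemma 3.} {\it Let $G$ be a side of $M'$. Let $\psi:\Sigma_{\delta_0}\to\overline G$ be continuous and holomorphic in the interior, with
$$|\psi(\tau)|\le C|\tau|,\qquad|\psi_n(\tau)|\le C|\tau|^2.$$
Suppose that $\psi$ maps the arc $|\tau|=\delta$ into $G$ for some arbitrarily small values of $\delta$. Then $G$ has property} (P).
\medskip

\noindent{\it Proof.} We may assume that $G=G^+$. Given $N$, fix such a $\delta$ for which $\Sigma=\Sigma_\delta$ satisfies $\psi(\Sigma)+i[0,\delta]e\subset N$. For small $\varepsilon>0$ and $\tau_0\in(0,\delta)$ put
$$
\psi^\varepsilon(\tau)=\psi(\tau)-i\varepsilon\tau^{3/2}e,\qquad A(\tau)=\psi^\varepsilon(\tau)-\psi^\varepsilon(\tau_0).
$$
On the two radii bounding $\Sigma$ we have $\im(-i\tau^{3/2})=c_0|\tau|^{3/2}$, where $c_0=\cos(3\pi/8)>1/4$. So $\rho'\circ\psi^\varepsilon>0$ on these radii, except at $\tau=0$. For small $\varepsilon$ the same holds on the arc, by compactness. On the radii we also have
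$$
\rho'(A(\tau))\ge c_0\varepsilon\big(|\tau|^{3/2}+\tau_0^{3/2}\big)-C_1\big(|\tau|^2+\tau_0^2\big),
$$
which is positive if $|\tau|$ and $\tau_0$ are less than $\delta_1=(c_0\varepsilon/C_1)^2$. The set $\psi^\varepsilon(\partial\Sigma\cap\{|\tau|\ge\delta_1\})$ is compact in $G$, so it stays in $G$ after a small translation. Choosing first $\varepsilon$ and then $\tau_0$ small, we obtain
$$
A(\tau_0)=0,\quad A(\partial\Sigma)\subset G,\quad A(\Sigma)+i\delta e\subset G,\quad A(\Sigma)+i[0,\delta]e\subset N.
$$
The three inclusions persist for $A+v$, where $v$ lies in the closure of a small ball $N_1$ about $0$. So $K=A(\partial\Sigma)+\overline{N_1}+i[0,\delta]e$ is compact in $G\cap N$.

Let $v\in G\cap N_1$ and $u\in\mathcal O(G\cap N)$. The Cauchy formula
$$
u(v+iye)=\frac1{2\pi i}\int_{\partial\Sigma}\frac{u(A(\tau)+v+iye)}{\tau-\tau_0}\,d\tau
$$
holds for $y$ near $\delta$. Both sides are real analytic in $y$ near $[0,\delta]$, so it also holds for $y=0$. Thus $|u(v)|\le C_2\max_K|u|$. Applying this to the powers of $u$ removes the constant. \hfill$\square$

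\section{Proof of Theorem 2}

Let $p=H(p)=0$, and write $H=(f,H_n)$ in the coordinates of Section 4. Suppose that $H$ is not transversal at $0$, that is, $dH_n(0)=0$. We shall find a complex hypersurface through $0$ in $M$, which contradicts minimality.

\medskip
${\bf 1^0}$. {\it $M'$ is minimal at $0$.} Otherwise we can choose the coordinates so that $\{w=0\}\subset M'$. Then $|\im H_n|\le|\re H_n|$ on $M$ near $0$, that is, $\re H_n^2\ge0$. This inequality persists for the extension of $H_n$ given by Tr\'epreau's theorem. The extension is smooth up to $M$: either it lives on the side of $\Omega$, or $H_n$ is holomorphic near $0$. The nonnegative harmonic function $\re H_n^2$ vanishes to second order at $0$, so it vanishes identically by the classical Hopf lemma. Then $H_n$ is constant, contrary to $\Jac H\not\equiv0$.

\medskip
${\bf 2^0}$. Call a side $G$ of $M'$ {\it visited} if $0$ lies in the closure of $\Omega\cap H^{-1}(G)$. {\it Some visited side has property} (P).

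If both sides are visited, this follows from $1^0$ and Lemma 2. Otherwise $H$ maps the part of $\Omega$ near $0$ into the closure of one side $G$. The points of that part where $\Jac H\ne0$ are mapped into $G$, so $G$ is visited. For small $\delta_0$ and all vectors $\nu$ close to the inner unit normal at $0$, we have $\tau\nu\in\Omega$ for $\tau\in\Sigma_{\delta_0}\setminus\{0\}$. Choose $\nu$ so that $\tau\mapsto\Jac H(\tau\nu)$ is not identically zero. This function has at most countably many zeros. Since $dH_n(0)=0$, Lemma 3 applies to $\psi(\tau)=H(\tau\nu)$.

\medskip
${\bf 3^0}$. {\it $H$ extends to a finite holomorphic germ at $0$.} Let $G$ be as in $2^0$. Let $B$ be a compact neighbourhood of the fibre in $\Omega\cup M$, with relative interior $B^\circ$. Choose a small box $N$ about $0$, disjoint from $H(B\setminus B^\circ)$, with $G\cap N$ connected. Put
$$V=B^\circ\cap\Omega\cap H^{-1}(G\cap N).$$
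Then $0\in\overline V$. The map $H:V\to G\cap N$ is proper because $H(M)\subset M'$, so it is a branched covering of some finite degree $d$. For $u\in\mathcal O(\Omega)$ the polynomial
$$
P_u(v,X)=\prod_{x\in V,\ H(x)=v}\big(X-u(x)\big),
$$
with multiplicities counted, has coefficients in $\mathcal O(G\cap N)$. Apply \eqref{P} to them. With the compact set $L=V\cap H^{-1}(K)\subset\Omega$, the usual bound for the roots of a polynomial gives
$$
|u(x)|\le2d\max_L|u|,\qquad x\in V\cap H^{-1}(N_1).
$$
Take for $u$ the derivatives of the components of $H$. We see that the Taylor series of $H$ at points of $V$ close to $0$ converge on polydiscs of a fixed radius. So $H$ extends across $0$.

The coefficients of $P_u$ extend across $0$ by (P). For each coordinate function $x_k$, the identity $P_{x_k}(H(x),x_k)=0$ therefore holds in a full neighbourhood of $0$. Hence $0$ is isolated in $H^{-1}(0)$.

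\medskip
${\bf 4^0}$. A finite holomorphic germ sending one smooth hypersurface of $\C^n$ into another is transversal if either of them is of finite type ([BR90]; [ER06, Theorem 1.1] and the comment following it). So $M$ and $M'$ are both of infinite type at $0$.

Use coordinates $x=(x',x_n)$ and a defining function $\rho$ of $M$ with $d\rho(0)=d\im x_n$. {\it After holomorphic changes of coordinates tangent to the identity, we have}
\begin{equation}\label{normal}
H=(f,\ \mu x_n^m),\quad\mu\ne0,\quad m\ge2,\qquad\rho(x',0)\text{ is flat at }0.
\end{equation}

Infinite type means that the Taylor series of $\rho$ lies in the ideal $(q,\bar q)$, where $q=x_n-\sigma(x')$ and $\sigma$ is a formal power series of order at least two (see [BER99]). Let $q'=w-\sigma'(z)$ be the corresponding series for $M'$. In the integral domain $R=\C[[x,\bar x]]/(\rho)$, the elements $q$ and $\bar q$ differ by a unit factor, and $R/(q)=\C[[x',\bar x']]$. Since $H(M)\subset M'$, the series $T=q'\circ H$ and $\bar T$ also differ by a unit factor in $R$.

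As $H$ is finite, $T\ne0$. Write $T=q^mT_1$ with $q\nmid T_1$. Cancelling $q^m$ and reducing modulo $q$, we find that $T_2(x')=T_1(x',\sigma(x'))\ne0$ satisfies
$$\bar T_2(\bar x')=\text{unit}\cdot T_2(x').$$
Setting $\bar x'=0$ shows that $T_2(0)\ne0$. Thus $T=\text{unit}\cdot q^m$, and $m\ge2$ because $T(0)=0$ and $dT(0)=dH_n(0)=0$.

Next we show that $\sigma$ and $\sigma'$ converge. An irreducible convergent series remains irreducible as a formal series (a consequence of [Ar68]). So a formal factor of a nonzero convergent series converges up to a unit. Now $q$ divides $\Jac(f,T)=\Jac H$, hence $\sigma$ converges. On the complex hypersurface $Y=\{q=0\}$ we have $H_n=\sigma'\circ f$, so $f|_Y$ is finite. The image $H(Y)$ is a complex hypersurface $\{P=0\}$, and $P(f,\sigma'\circ f)=0$ on $Y$. It follows that $P(z,\sigma'(z))=0$. So $q'$ divides $P$, and $\sigma'$ converges.

Take $q$ and $q'$ as last coordinates, and absorb into $x_n$ an $m$-th root of the unit, normalized to equal $1$ at $0$. This gives \eqref{normal}.

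\medskip
${\bf 5^0}$. On a small ball $D\subset\C^{n-1}$ about $0$ put
$$\theta(x')=\rho(x',0),\qquad\Delta(x')=\det\frac{\partial f}{\partial x'}(x',0)\not\equiv0.$$
{\it There is no sequence $a_j\to a$ in $D$ such that}
\begin{equation}\label{seq}
\theta(a_j)\ne0,\qquad\Delta(a_j)\ne0,\qquad\frac{|\theta(a_j)|+|d\theta(a_j)|}{|\Delta(a_j)|^2}\to0.
\end{equation}

Suppose that there is one, and write $\delta_j=|\theta(a_j)|$, $\Delta_j=|\Delta(a_j)|$. The inverse of the matrix $\partial f/\partial x'(a_j,0)$ has norm at most $C/\Delta_j$. By the contraction principle, for $|x_n|\le c\Delta_j^2$ the equation $f(\zeta,x_n)=f(a_j,0)$ has a holomorphic solution $\zeta=\zeta_j(x_n)$ with $|\zeta_j(x_n)-a_j|\le C|x_n|/\Delta_j$. By \eqref{seq}, the analytic discs
$$\gamma_j(\tau)=(\zeta_j(\delta_j\tau),\ \delta_j\tau)$$
are defined on any given bounded set of $\tau$ for large $j$. They satisfy
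\begin{equation}\label{image}
H(\gamma_j(\tau))=\big(f(a_j,0),\ \mu\delta_j^m\tau^m\big).
\end{equation}

Let $\ell$ be the restriction of $d\rho(a,0)$ to the $x_n$-axis. It is a nonzero real linear form. Taylor's formula gives, locally uniformly in $\tau$,
$$
\frac{\rho(\gamma_j(\tau))}{\delta_j}=\pm1+\ell(\tau)+o(1)+O\Big(\frac{|d\theta(a_j)|}{\Delta_j}+\frac{\delta_j}{\Delta_j^2}\Big).
$$
Passing to a subsequence, we may assume that the sign is constant. By the intermediate value theorem, every point of the real line $\Lambda=\{\pm1+\ell=0\}$ is a limit of points $\tau_j$ with $\gamma_j(\tau_j)\in M$. For fixed $j$ the points \eqref{image} have the same $z$-coordinate. Since $|d\varphi|\le1$, we obtain in the limit
$$
|\im\mu(\tau^m-\tilde\tau^m)|\le|\re\mu(\tau^m-\tilde\tau^m)|,\qquad\tau,\tilde\tau\in\Lambda.
$$
Let $\omega$ be a direction vector of $\Lambda$, and let $\tilde\tau\to\tau$. Then
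$$|\im(\mu\omega\tau^{m-1})|\le|\re(\mu\omega\tau^{m-1})|,\qquad\tau\in\Lambda.$$
But $0\notin\Lambda$, so the argument of $\tau^{m-1}$ sweeps out an open interval of length $(m-1)\pi\ge\pi$. This is impossible.

\medskip
${\bf 6^0}$. Let $k\ge0$ be the order of $\Delta$ at $0$. In some open cone, and near $0$, we have $|\Delta(x')|\ge c|x'|^k$. Since $\theta$ is flat at $0$, step $5^0$ shows that $\theta=0$ in this cone near $0$.

Hence the interior of $\{\theta=0\}$ meets the connected set $D\setminus\{\Delta=0\}$. It is also relatively closed there. Indeed, at a limit point $a$ we have $\theta(a)=0$, $d\theta(a)=0$ and $\Delta(a)\ne0$, so $\theta=0$ near $a$ by $5^0$. Therefore $\theta\equiv0$, and $M$ contains $\{x_n=0\}$ near $0$. This contradicts the minimality of $M$. \hfill$\square$

\medskip
\noindent{\bf Open problem:} Our construction needs one variable carrying the Levi form, one transversal variable and one free variable, so it leaves the case $n=2$ undecided. Let $H$ be a smooth CR mapping between smooth hypersurfaces of $\C^2$. If the source is minimal at $p$ and $\Jac H\not\equiv0$ near $p$, must $H$ be transversal at $p$?

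\bigskip
\begin{center}\textbf{References}\end{center}
\medskip

\noindent[ABR90] S. Alinhac, M. S. Baouendi and L. P. Rothschild: {\it Unique continuation and regularity at the boundary for holomorphic functions}. Duke Math. J. 61 (1990), 635--653.

\noindent[Ar68] M. Artin: {\it On the solutions of analytic equations}. Invent. Math. 5 (1968), 277--291.

\noindent[BER99] M. S. Baouendi, P. Ebenfelt and L. P. Rothschild: {\it Real submanifolds in complex space and their mappings}. Princeton Univ. Press, 1999.

\noindent[BER07] M. S. Baouendi, P. Ebenfelt and L. P. Rothschild: {\it Transversality of holomorphic mappings between real hypersurfaces in different dimensions}. Comm. Anal. Geom. 15 (2007), 589--611.

\noindent[BHR95] M. S. Baouendi, X. Huang and L. P. Rothschild: {\it Nonvanishing of the differential of holomorphic mappings at boundary points}. Math. Res. Lett. 2 (1995), 737--750.

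\noindent[BR90] M. S. Baouendi and L. P. Rothschild: {\it Geometric properties of mappings between hypersurfaces in complex space}. J. Differential Geom. 31 (1990), 473--499.

\noindent[BR93] M. S. Baouendi and L. P. Rothschild: {\it A generalized complex Hopf lemma and its applications to CR mappings}. Invent. Math. 111 (1993), 331--348.

\noindent[BT84] M. S. Baouendi and F. Treves: {\it About the holomorphic extension of CR functions on real hypersurfaces in complex space}. Duke Math. J. 51 (1984), 77--107.

\noindent[BL90] S. Bell and L. Lempert: {\it A $C^\infty$ Schwarz reflection principle in one and several complex variables}. J. Differential Geom. 32 (1990), 899--915.

\noindent[ER06] P. Ebenfelt and L. P. Rothschild: {\it Transversality of CR mappings}. Amer. J. Math. 128 (2006), 1313--1343.

\noindent[ES12] P. Ebenfelt and D. N. Son: {\it CR transversality of holomorphic mappings between generic submanifolds in complex spaces}. Proc. Amer. Math. Soc. 140 (2012), 1729--1738.

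\noindent[Ed26] A. Edigarian: {\it On the extension of proper holomorphic mappings between domains with real-analytic boundaries}. arXiv:2612.38749.

\noindent[Fo78] J. E. Forn\ae ss: {\it Biholomorphic mappings between weakly pseudoconvex domains}. Pacific J. Math. 74 (1978), 63--65.

\noindent[HP96] X. Huang and Y. Pan: {\it Proper holomorphic mappings between real analytic domains in $\C^n$}. Duke Math. J. 82 (1996), 437--446.

\noindent[HZZ26] X. Huang, Y. Zhang and W. Zhu: {\it A Hopf lemma for holomorphic maps into hyperquadrics}. arXiv:2609.03316.

\noindent[MMZ03] F. Meylan, N. Mir and D. Zaitsev: {\it Holomorphic extension of smooth CR-mappings between real-analytic and real-algebraic CR-manifolds}. Asian J. Math. 7 (2003), 493--509.

\noindent[Pa95] Y. Pan: {\it A characterization of the finite multiplicity of a CR mapping}. arXiv:math/9509201.

\noindent[Tr86] J.-M. Tr\'epreau: {\it Sur le prolongement holomorphe des fonctions C-R d\'efinies sur une hypersurface r\'eelle de classe $C^2$ dans $\C^n$}. Invent. Math. 83 (1986), 583--592.

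\end{document}
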